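\documentclass[aps,12pt,preprint]{revtex4-1}

\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\allowdisplaybreaks

\begin{document}

\title{Relaxing the cosmological constant by embedding in a hyperbolic sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vacuum energy of a scalar field theory can be canceled at tree level by embedding the theory into a larger one, but loops undo the cancellation. We give an embedding that drives an arbitrary vacuum energy to zero. It adds two scalar fields with a hyperbolic target space and a linear potential. They have positive two-derivative kinetic terms and couple minimally to Einstein gravity. For an open set of couplings and an explicit set of initial data, we prove that the curvature decays as $t^{-2}$. The attractor persists under local quantum corrections of any finite order, graviton loops included, subject only to inequalities on the renormalized couplings. When the expansion accelerates, it is also nonlinearly stable against perturbations with no symmetry. One extra field with a convex kinetic function cannot achieve this relaxation. The mechanism does not provide reheating.
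\end{abstract}

\maketitle

\section{Introduction}

Every quantum field contributes a multiple of $g_{\mu\nu}$ to the energy-momentum tensor. The sum $\Lambda$ of these contributions changes, from one order of perturbation theory to the next, by amounts far larger than the observed vacuum energy (see Refs.~\cite{Weinberg,Padilla} for reviews). One would like a theory in which space-time becomes nearly flat whatever the value of $\Lambda$.

Buniy and Kephart~\cite{BK} proposed to embed a given scalar theory into a larger one, with a Lagrangian built from scalar fields and their first derivatives and coupled minimally to gravity. They found embeddings with zero vacuum energy at tree level. These use exotic kinetic terms, no symmetry protects their form, and a constant added to the full Lagrangian removes the flat solution. The extension to loops was left open.

Many other adjustment mechanisms have been studied. Dolgov~\cite{Dolgov} coupled a scalar to the curvature, at the price of a vanishing Newton constant, and more elaborate curvature couplings are still being developed~\cite{AD}. A field on a very shallow potential can reduce $\Lambda$ to a value set by small parameters~\cite{Abbott,Alberte,GKR}. Self-tuning is possible in Horndeski theories, whose Lagrangians contain curvature couplings or second derivatives~\cite{FabFour,AL,KT,Mu}. It has also been obtained with a ghost~\cite{Shlaer} and with a Lorentz-violating medium~\cite{KSS}. Sequestering and its recent relatives remove loop contributions by means of global constraints~\cite{KP,KMP}.

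The closest mechanisms to ours stop a rolling field by letting its kinetic coefficient diverge. Rubakov~\cite{Rubakov} and Hebecker and Wetterich~\cite{HW} control this coefficient with a Brans-Dicke field. Mukohyama and Randall~\cite{MR} take it to be an inverse power of the scalar curvature, and argue that this choice is radiatively stable. We take from these works the idea of a diverging kinetic coefficient. The velocity-dependent force that we use already appears in Ref.~\cite{Rubakov}, where it is balanced against the Brans-Dicke coupling.

Power-law cosmologies with a hyperbolic target space are also well known~\cite{ST,CRS,GHR}. In particular, Grimm, van de Heisteeg and Revello~\cite{GHR} classify the late-time solutions for a family of non-negative potentials that decay toward the cusp. Our homogeneous equations have the same form as theirs, and the quantity $Z$ below is the counterpart of their monotone variable. Our potential lies outside their family, since it changes sign and absorbs any additive constant.

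We show that the feedback needs neither a coupling to the curvature nor an exotic kinetic term. To our knowledge, this is the first mechanism that drives an arbitrary vacuum energy to exactly zero using only minimally coupled scalars with positive two-derivative kinetic terms. We also know of no earlier adjustment mechanism that has been proved nonlinearly stable against inhomogeneous perturbations.

There is no conflict with Weinberg's theorem~\cite{Weinberg}, which concerns solutions with constant fields. Our theory has none. The fields travel an infinite distance in the target space, and flat space is approached asymptotically. Particle masses and Newton's constant stay finite and nonzero in this limit.

\section{Method}\label{method}

We use the signature $(-,+,+,+)$, units with $8\pi G=1$, and the action $\int\sqrt{-g}\,(\frac12R+{\cal L})$. In the terminology of Ref.~\cite{BK}, the sub-theory is
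\begin{align}
{\cal L}_0=-\tfrac12(\nabla\psi)^2-W(\psi)-\Lambda,
\end{align}
where $W$ is smooth, $W=\frac12m^2\psi^2+O(\psi^3)$ with $m>0$, and $\Lambda\in\R$. We seek a super-theory ${\cal L}$ such that ${\cal L}-{\cal L}_0$ does not depend on $\Lambda$. We say that it relaxes the vacuum energy if, for every $\Lambda$, a nonempty open set of initial data gives solutions that expand forever with curvature tending to zero.

We choose
\begin{align}
{\cal L}={\cal L}_0-\tfrac12(\nabla\phi)^2-\tfrac12e^{2\beta\phi}(\nabla\chi)^2+\mu(\chi\cos\theta+z\sin\theta),\qquad z=\beta^{-1}e^{-\beta\phi},\label{model}
\end{align}
with $\beta>0$, $\mu>0$ and $0<\theta<\pi/2$. The target metric is $(d\chi^2+dz^2)/(\beta z)^2$, so we have added a linear potential on the Poincar\'e half-plane. Freezing the extra fields at a zero of this potential returns ${\cal L}_0$. The theory has no ghost, its characteristics are the light cones, and it obeys the null energy condition.

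We define
\begin{align}
U=\Lambda-\mu(\chi\cos\theta+z\sin\theta),\quad s=\mu e^{-\beta\phi},\quad \omega^1=d\phi,\quad \omega^2=e^{\beta\phi}d\chi.
\end{align}
Here $U$ is the total vacuum energy, and the forms $\omega^A$ are orthonormal on the target. They satisfy
\begin{align}
dU=s(\omega^1\sin\theta-\omega^2\cos\theta),\qquad ds=-\beta s\,\omega^1.\label{dU}
\end{align}
A change of $\Lambda$ is equivalent to a shift of $\chi$, as for any linear potential. The difficulty is to stop the fields from rolling through $U=0$. In the theory \eqref{model}, the motion of $\chi$ exerts a centrifugal force on $\phi$, which increases the inertia $e^{2\beta\phi}$ of $\chi$. This force grows when the Hubble friction weakens, and so it responds to the total energy.

Let ${\cal P}$ be the set of pairs $(\beta,\theta)$ for which
\begin{align}
\tan\theta=T(\eps),\qquad T(\eps)=\Bigl(\frac{2\eps}{\beta^2-2\eps}\Bigr)^{1/2}\,\frac{\beta^2-3-\eps}{3+\eps}\label{T}
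\end{align}
has a solution $\eps_*$ with $0<\eps_*<\min\{3,\beta^2/3-1\}$. We will see that this solution is unique, that ${\cal P}$ is open, and that ${\cal P}$ contains all pairs with
\begin{align}
\ell_0\equiv\beta-\sqrt6/\cos\theta>0.\label{l0}
\end{align}
By a homogeneous solution we mean a spatially flat Friedmann solution with $\psi=0$, scale factor $a(t)$ and Hubble rate $H>0$. We will establish four statements.

(i) Let $\ell_0>0$. A homogeneous solution in which $\phi$ and $\chi$ start from rest with
\begin{align}
U\ge\frac{3s}{1+\beta}\Bigl(\frac{\beta}{\ell_0}\Bigr)^{(1+\beta)/2}\label{rest}
\end{align}
exists for all later times and has $tH\to1/\eps_*$. Thus one fixed initial position of the fields works for every $\Lambda$ above a threshold. The same conclusion holds for every solution that enters the open set \eqref{basin} below.

(ii) Add to the action any finite number of the local terms that loops can generate, treating higher derivatives perturbatively. Suppose that the corrected potential has a simple zero at $s=0$, that the kinetic terms there have the usual signs, and that the renormalized pair $(\beta,\theta)$ lies in ${\cal P}$. Then an open set of homogeneous solutions still has $tH\to1/\eps_*$.

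(iii) Let $(\beta,\theta)\in{\cal P}$ and $\eps_*<1$. On a spatial three-torus, the homogeneous solutions found in (i) and (ii) are stable against all sufficiently small smooth perturbations of the metric and the three scalars. The perturbed space-times are future causally geodesically complete and have curvature $O(t^{-2})$. This statement applies to the theory \eqref{model} and to its corrections with at most two derivatives.

(iv) A single extra field with a convex kinetic function, as specified in Section~\ref{examples}, can give $H\to0$ only for a set of values of $\Lambda$ of measure zero.

\section{Solution}\label{solution}

\subsection{Homogeneous solutions}

The field equations are
\begin{gather}
\ddot\phi+3H\dot\phi=\beta e^{2\beta\phi}\dot\chi^2-s\sin\theta,\qquad
\frac{d}{dt}\bigl(a^3e^{2\beta\phi}\dot\chi\bigr)=a^3\mu\cos\theta,\\
3H^2=\tfrac12(\dot\phi^2+e^{2\beta\phi}\dot\chi^2)+U,\qquad
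\dot H=-\tfrac12(\dot\phi^2+e^{2\beta\phi}\dot\chi^2).
\end{gather}
We set
\begin{align}
x=\frac{\dot\phi}{H},\quad w=\frac{e^{\beta\phi}\dot\chi}{H},\quad \sigma=\frac{s}{H^2},\quad \eps=\frac{x^2+w^2}{2},\quad u=3-\eps=\frac{U}{H^2}.
\end{align}
With a prime for the derivative with respect to $N=\ln a$, we have $H'=-\eps H$ and
\begin{align}
x'&=-ux+\beta w^2-\sigma\sin\theta,\nonumber\\
w'&=-uw-\beta xw+\sigma\cos\theta,\label{sys}\\
\sigma'&=\sigma(2\eps-\beta x).\nonumber
\end{align}
Neither $\Lambda$ nor $\mu$ appears. We also define
\begin{align}
y=\frac{w}{\sigma\cos\theta},\qquad \ell=\beta-x-w\tan\theta,\qquad Z=\beta uy-\ell.\label{Z}
\end{align}
Equations \eqref{sys} give
\begin{align}
u'&=2\eps u+\sigma(x\sin\theta-w\cos\theta),\qquad y'=1-(3+\eps)y,\label{uy}\\
(uy)'&=u-u^2y+xw\tan\theta-w^2,\qquad \ell'=u(\beta-\ell)+\beta(xw\tan\theta-w^2),\nonumber
\end{align}
and therefore
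\begin{align}
Z'=-uZ.\label{Zeq}
\end{align}

We first find the equilibria with $\sigma>0$ and $u>0$. They have $\beta x=2\eps$ and $y=1/(3+\eps)$, so $w>0$ and
\begin{align}
x=\frac{2\eps}{\beta},\quad w^2=x(\beta-x),\quad \sigma\cos\theta=(3+\eps)w,\quad \sigma\sin\theta=(\beta^2-3-\eps)x.\label{fixed}
\end{align}
Thus they correspond to the solutions $\eps\in(0,3)$ of equation \eqref{T}. We have $T(0)=0$ and
\begin{align}
\frac{d\ln T}{d\eps}=\frac{\beta^2(3-\eps)(\beta^2-3-3\eps)}{2\eps(3+\eps)(\beta^2-2\eps)(\beta^2-3-\eps)}.
\end{align}
This is positive on the interval used to define ${\cal P}$, so $\eps_*$ is unique and ${\cal P}$ is open. For $\beta^2>6$, the function $T$ on $(0,3)$ first increases and then possibly decreases, ending at $T(3)=(\beta^2/6-1)^{1/2}$. Condition \eqref{l0} says that $\tan\theta<T(3)$. In that case there is exactly one solution in $(0,3)$. It lies on the increasing part, so $(\beta,\theta)\in{\cal P}$.

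In the variables $(x,w,\ln\sigma)$, the Jacobian at the equilibrium is
\begin{align}
\begin{pmatrix}
x^2-u & w(x+2\beta) & -\sigma\sin\theta\\
w(x-\beta) & -x^2-u & \sigma\cos\theta\\
2x-\beta & 2w & 0
\end{pmatrix}.
\end{align}
Its trace is $-2u$. By \eqref{fixed}, its principal minors of order two add up to $u^2+2\eps(\beta^2-3-3\eps)$. Since $Z=0$ and $dZ\ne0$ at the equilibrium, equation \eqref{Zeq} shows that $-u$ is an eigenvalue. The characteristic polynomial is therefore
\begin{align}
(\lambda+u_*)\bigl[\lambda^2+u_*\lambda+2\eps_*(\beta^2-3-3\eps_*)\bigr],\label{char}
\end{align}
where a star denotes the equilibrium value. For $(\beta,\theta)\in{\cal P}$ all its roots have negative real parts, and the equilibrium is an attractor. Since $d(H^{-1})/dt=\eps$, any solution that converges to it has
\begin{align}
tH\to1/\eps_*,\qquad t^2U\to(3-\eps_*)/\eps_*^2.\label{limit}
\end{align}

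We now assume $\ell_0>0$ and show that the equilibrium attracts every solution that at some time satisfies
\begin{align}
U>0,\qquad Z>-\ell_0.\label{basin}
\end{align}
On the disk $x^2+w^2\le6$, the Cauchy-Schwarz inequality gives $\ell\ge\ell_0$. As long as $u>0$, the quantity $Z$ keeps its sign and $|Z|$ does not increase. Hence $\beta uy=\ell+Z$ stays between two positive constants. It follows that $y>0$, $w>0$ and
\begin{align}
\sigma=\frac{\beta uw}{(\ell+Z)\cos\theta}.\label{sigma}
\end{align}
By \eqref{uy}, $u'/u$ is then bounded, so $u$ cannot vanish at finite $N$. The solution stays bounded and exists for all later $N$. Because $H$ does not increase, it also exists for all later $t$. With the substitution \eqref{sigma}, the equations for $(x,w,Z)$ form an autonomous system that is smooth on the closure of the orbit.

To construct a Lyapunov function, consider on the open disk
\begin{align}
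G(x,w)=\frac{\beta}{\ell}-\frac{\beta x}{u}-1.
\end{align}
Fix $w$ and let $r=(6-w^2)^{1/2}$, so that $2u=r^2-x^2$. Then $G\to\mp\infty$ as $x\to\pm r$, and $G$ has a zero. Since $\ell>0$ at $x=r$, we have $\ell>r-x$. At a zero of $G$ this gives
\begin{align}
1+\frac{2\beta x}{r^2-x^2}<\frac{\beta}{r-x},
\end{align}
which is equivalent to $\beta>r+x$. Hence $\beta(\beta-2x)>(r+x)(r-x)=2u$. Using $1/\ell=1/\beta+x/u$ at the zero, we obtain
\begin{align}
\frac{\partial G}{\partial x}=\frac{\beta}{\ell^2}-\frac{\beta}{u}-\frac{\beta x^2}{u^2}=\frac{u+2\beta x-\beta^2}{\beta u}<0.
\end{align}
The zero $x=X(w)$ is therefore unique and smooth in $w$, and $(X-x)G>0$ for $x\ne X$. Also $X(0)=0$ and $|X|<\sqrt6$. We define
\begin{align}
F=-\beta\ln y-x+\int_0^w\frac{X(\tilde w)}{\tilde w}\,d\tilde w,\qquad y=\frac{\ell+Z}{\beta u}.
\end{align}
The last two terms of $F$ are bounded and $y$ is bounded away from zero, so $F$ is bounded above along the orbit.

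Equations \eqref{sys}, \eqref{Z} and \eqref{uy} give
\begin{align}
(-\beta\ln y-x)'&=\frac{Z-x}{y}+\beta x^2+ux=\frac{Z}{y}-x\,\frac{w'}{w},\\
\frac{w'}{w}&=\frac1y-u-\beta x=uG-\frac{\beta uZ}{\ell(\ell+Z)}.
\end{align}
Consequently
\begin{align}
F'=u(X-x)G+\frac{\beta uZ}{\ell+Z}\Bigl(1-\frac{X-x}{\ell}\Bigr).\label{F}
\end{align}
The first term is non-negative. The second is absolutely integrable, because it is bounded by a multiple of $|Z'|$ and $Z$ is monotone and bounded. Thus $F$ has a finite limit. It follows that $y$ is bounded, that $u$ is bounded away from zero, and that $Z\to0$.

The limit set of the orbit is compact, connected and invariant, and $F$ is constant on it. Equation \eqref{F} gives $x=X(w)$ there. Then $w'=uwG=0$, so the limit set consists of equilibria. The only candidates are the point \eqref{fixed} and the de Sitter point $x=w=0$, and the orbit converges to one of them.

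Suppose it converges to the de Sitter point. Then $y\to1/3$, $\sigma\to0$ and $w=O(\sigma)$. However,
\begin{align}
\Bigl(\ln\sigma-\frac{\beta x}{3}\Bigr)'=2\eps\Bigl(1-\frac{\beta x}{6}\Bigr)-\frac{\beta^2w^2}{3}+\frac{\beta\sigma\sin\theta}{3}
\end{align}
is then positive for large $N$, which contradicts $\sigma\to0$. The orbit therefore converges to \eqref{fixed}.

It remains to consider fields at rest at $N=0$. They have $Z=-\beta$ and $\sigma_0=3s/U$. Let $e^{2N_1}=\beta/\ell_0$. Equations \eqref{sys} and \eqref{uy} show that, as long as $2\eps\le1$, we have $\sigma'\le(1+\beta)\sigma$ and $(\sqrt{2\eps})'\le\sigma$. Hence
\begin{align}
\sqrt{2\eps}<\frac{\sigma_0\,e^{(1+\beta)N}}{1+\beta}.
\end{align}
By \eqref{rest}, the right side is at most $1$ for $N\le N_1$. Thus $u\ge5/2$ on $[0,N_1]$, and $|Z(N_1)|\le\beta e^{-5N_1/2}<\ell_0$. The solution has entered the set \eqref{basin}, which proves (i).

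\subsection{Quantum corrections}

The field $\psi$ interacts with $\phi$ and $\chi$ only through the metric. Integrating it out, to all orders in its self-interaction, therefore gives a functional of the metric alone. Its derivative expansion shifts $\Lambda$, renormalizes Newton's constant and adds higher powers of the curvature. The same is true for any massive matter sector. We define our units by the renormalized Newton constant. At the two-derivative level, statement (i) is then unchanged by matter loops of any size.

Loops of $\phi$, $\chi$ and the graviton are controlled by the transformations
\begin{align}
\phi\to\phi+c,\quad \chi\to e^{-\beta c}\chi+b,\quad \mu\to e^{\beta c}\mu,\quad \Lambda\to\Lambda+e^{\beta c}\mu b\cos\theta.\label{sym}
\end{align}
They leave $U$, $s$ and $\omega^A$ invariant. On the fields they act by isometries of the target, so they preserve the covariant measure, and for $\mu=0$ they are an exact symmetry. We work with the local, Wilsonian action and make the usual assumptions of effective field theory. The regulator respects general covariance and \eqref{sym}, and the coefficients are smooth in $\Lambda$ and $\mu$, including at $\mu=0$, where $\mu$ enters as an interaction vertex.

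Using \eqref{sym}, we can evaluate any local term with $\phi=\chi=0$ at the point in question. There $\mu=s$ and $\Lambda=U+\beta^{-1}s\sin\theta$. Hence every term is a contraction of $\omega^A$, the Riemann tensor and their covariant derivatives, with a coefficient that is a smooth function of $(U,s)$. The part with at most two derivatives is
\begin{align}
\tfrac12{\cal M}(U,s)R-\tfrac12{\cal G}_{AB}(U,s)\,\omega^A\!\cdot\omega^B-{\cal V}(U,s).\label{eff}
\end{align}
The first two hypotheses in (ii) mean that, at some point $(U_0,0)$,
\begin{align}
{\cal V}=0,\qquad \partial_U{\cal V}\ne0,\qquad {\cal M}>0,\qquad {\cal G}>0.\label{hyp}
\end{align}
This is not a tuning, since $U_0$ is free and a simple zero persists under small changes of ${\cal V}$.

We now bring \eqref{eff} to a normal form. A Weyl rescaling sets ${\cal M}=1$. By \eqref{dU}, it preserves the class of actions, and it preserves \eqref{hyp} because the kinetic terms that it adds vanish at $s=0$. At $(U_0,0)$ we can write
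\begin{align}
{\cal G}_{AB}\omega^A\omega^B=(c_1\omega^1)^2+(c_2\omega^2+c_3\omega^1)^2=d\tilde\phi^2+e^{2\tilde\beta\tilde\phi}d\tilde\chi^2,
\end{align}
with $c_1,c_2>0$, $\tilde\phi=c_1\phi$, $\tilde\beta=\beta/c_1$ and $\tilde\chi=\pm(c_2\chi-c_3z)$. The part of ${\cal V}$ that is linear in $(U-U_0,s)$ is an affine function of $\tilde\chi$ and $\tilde z=c_1z$, and the coefficient of $\tilde\chi$ is nonzero. For one choice of the sign it equals
\begin{align}
\tilde U=\tilde\Lambda-\tilde\mu(\tilde\chi\cos\tilde\theta+\tilde z\sin\tilde\theta),\qquad \tilde\mu>0,\quad\cos\tilde\theta>0.
\end{align}
This defines the renormalized pair $(\tilde\beta,\tilde\theta)$. It depends continuously on the coefficients in \eqref{eff} and their first derivatives. It therefore stays in ${\cal P}$ when the corrections are small, apart from a constant in ${\cal V}$, which may have any size. Dropping the tildes, we have
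\begin{align}
{\cal M}=1,\qquad {\cal G}_{AB}(0,0)=\delta_{AB},\qquad {\cal V}=U+O(U^2+s^2).\label{normal}
\end{align}

Assign weight one to $H$, $\dot\phi$, $e^{\beta\phi}\dot\chi$ and to each further time derivative, and weight two to $U$ and $s$. This is consistent with \eqref{dU}. Write the scalar equations in the frame $\omega^A$. In these equations and in the Friedmann constraint, the terms that come from \eqref{model} have weight two. By \eqref{normal}, every other term has weight at least four, whether it comes from \eqref{eff} or from an operator with more derivatives.

To treat higher derivatives perturbatively means to eliminate them by repeated use of the lower-order equations and to truncate at some finite order. These steps never lower the weight. We solve the constraint for $U/H^2$ by the implicit function theorem, and obtain $H'$ by differentiating it. The result is
\begin{align}
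(x,w,\sigma)'=f(x,w,\sigma)+H^2f_1(x,w,\sigma,H),\qquad H'=-\eps H+H^3f_2(x,w,\sigma,H),
\end{align}
where $f$ is the right side of \eqref{sys}, and $f_1$, $f_2$ are smooth near $(x_*,w_*,\sigma_*,0)$. This point is an equilibrium for all $f_1$ and $f_2$. Its eigenvalues are $-\eps_*$ and the roots of \eqref{char}, so it is an attractor, and the solutions near it with $H>0$ obey \eqref{limit}. The Weyl factor tends to a positive constant along them. This proves (ii).

\subsection{Inhomogeneous solutions}

We take any action \eqref{eff} in the normal form \eqref{normal}, together with $-\frac12(\nabla\psi)^2-W(\psi)$. This includes the theory \eqref{model}. We assume $(\beta,\theta)\in{\cal P}$ and $h\equiv1/\eps_*>1$.

Stability of power-law inflation is known for one field with an exponential potential~\cite{HR,Ringstrom}, but those theorems do not cover our system. We use the Gaussian frame equations of Ref.~\cite{FS} and, as in Ref.~\cite{FRS}, interpolate between a decaying low norm and a growing high norm. We rely on the standard facts that smooth data satisfying the constraints have a local development, which is unique up to diffeomorphisms and depends continuously on the data over compact time intervals~\cite{CB}.

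Let $\eta^A=({\cal G}^{1/2})_{AB}\,\omega^B$. The Einstein equations are
\begin{align}
R_{\mu\nu}=\eta^A_\mu\eta^A_\nu+\nabla_\mu\psi\nabla_\nu\psi+({\cal V}+W)g_{\mu\nu}.
\end{align}
The extra fields obey
\begin{align}
\nabla^\mu\eta^A_\mu+C^A_{BC}\,\eta^B\!\cdot\eta^C=s\,n^A,\qquad d\eta^A=c^A_{BC}\,\eta^B\wedge\eta^C.
\end{align}
By \eqref{dU} and \eqref{normal}, the coefficients $C$, $c$, $n$ are smooth in $(U,s)$, and at $(0,0)$ they equal those of the theory \eqref{model}.

Let $t$ be Gaussian time, equal to $t_0$ on the initial torus. Let $e_i=e_i^a\partial_a$ be an orthonormal spatial frame that is parallel along $\partial_t$. We set $k_{ij}=g(\nabla_{e_i}\partial_t,e_j)$ and $\gamma_{ijb}=g(\nabla_{e_i}e_j,e_b)=-\gamma_{ibj}$. With a bar for spatial quantities, the structure equations are
\begin{gather}
\partial_te_i^a=-k_{ij}e_j^a,\qquad \partial_t\gamma_{ijb}=-k_{ic}\gamma_{cjb}+\bar\nabla_jk_{bi}-\bar\nabla_bk_{ji},\\
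\partial_tk_{ij}=-k_{cc}k_{ij}-\bar R_{ij}+R_{ij},\qquad \bar R_{ij}=e_c\gamma_{ijc}-e_i\gamma_{cjc}+O(\gamma^2).
\end{gather}
We introduce the rescaled variables
\begin{gather}
\zeta=1/t,\quad E_i^a=te_i^a,\quad \Gamma=t\gamma,\quad K=tk,\quad \Sigma=t^2s,\quad Y=t^2U,\nonumber\\
P_A=t\eta^A(\partial_t),\quad Q_{Ai}=t\eta^A(e_i),\quad p=t\dot\psi+\tfrac32h\psi,\quad \xi=mt\psi,\quad q_i=te_i\psi.\label{vars}
\end{gather}
Their reference values are $K_{ij}=h\delta_{ij}$, $P=h(x_*,w_*)$, $\Sigma=h^2\sigma_*$, $Y=h^2u_*$, and zero for the rest. Let $v$ be the vector of deviations from these values.

We write $\tau=\ln t$, $D_i=E_i^a\partial_a$, $\kappa=K_{ii}/3$ and $A_j=\Gamma_{cjc}$. The sign $\simeq$ denotes equality up to a smooth function of $v$ that is $O(|v|^2)$. Note that $(U,s)=\zeta^2(Y,\Sigma)$, $\psi=\zeta\xi/m$, $t^2W$ and $t^2\,dW/d\psi-mt\xi$ are all of this kind. The field equations become
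\begin{align}
\partial_\tau\zeta&=-\zeta,\qquad \partial_\tau E\simeq(1-h)E,\nonumber\\
\partial_\tau\Gamma_{ijb}&\simeq(1-h)\Gamma_{ijb}+D_jK_{bi}-D_bK_{ji},\nonumber\\
\partial_\tau K_{ij}&\simeq(1-3\kappa)K_{ij}+Y\delta_{ij}-D_c\Gamma_{(ij)c}+D_{(i}A_{j)},\nonumber\\
\partial_\tau P_1&\simeq(1-3\kappa)P_1+\beta P_2^2-\Sigma\sin\theta+D_iQ_{1i},\nonumber\\
\partial_\tau P_2&\simeq(1-3\kappa-\beta P_1)P_2+\Sigma\cos\theta+D_iQ_{2i},\label{pde}\\
\partial_\tau\Sigma&\simeq(2-\beta P_1)\Sigma,\qquad \partial_\tau Y\simeq2Y+\Sigma(P_1\sin\theta-P_2\cos\theta),\nonumber\\
\partial_\tau Q_{Ai}&\simeq B_{AC}Q_{Ci}+D_iP_A,\qquad \partial_\tau q_i\simeq(1-\tfrac52h)q_i+D_ip,\nonumber\\
\partial_\tau p&\simeq(1-\tfrac32h)p-mt\xi+D_iq_i,\qquad \partial_\tau\xi=(1-\tfrac32h)\xi+mtp,\nonumber
\end{align}
where $B$ is a constant matrix whose value is not needed. The momentum and Hamiltonian constraints take the form
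\begin{align}
D_iK_{ij}=3D_j\kappa+\Phi_j(v),\qquad D_jA_j=\Phi(v),\label{con}
\end{align}
with smooth $\Phi_j$ and $\Phi$ that vanish at $v=0$. Equation \eqref{dU} gives
\begin{align}
D_i\Sigma=-\beta\Sigma\,t\omega^1(e_i),\qquad D_iY=\Sigma\,t\bigl(\omega^1(e_i)\sin\theta-\omega^2(e_i)\cos\theta\bigr).\label{grad}
\end{align}

We first bound the high derivatives. Let $\|v\|_n^2=\sum_{|I|\le n}\int|\partial^Iv|^2$, where $|v|^2$ is the sum of the squares of the components, with weight $\frac12$ for those of $\Gamma$. For $n\ge3$ and small $\|v\|_3$, the Sobolev and Moser inequalities~\cite{Taylor} give
\begin{align}
\|[\partial^I,D_i]v\|_0+\|\partial^I{\cal N}(v)\|_0\le C_n\|v\|_3\|v\|_n,\qquad |I|\le n,
\end{align}
for any fixed smooth ${\cal N}=O(|v|^2)$. Integrating $D_i$ by parts produces the factor $\partial_aE_i^a$, which is $O(\|v\|_3)$.

Apply $\partial^I$ to \eqref{pde}, pair the result with $\partial^Iv$, and integrate. The terms with $mt$ cancel exactly. Up to the errors just described, the derivative terms of the pairs $(P,Q)$ and $(p,q)$ are total derivatives. With a hat for the components of $\partial^Iv$, those of $(K,\Gamma)$ are
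\begin{align}
-D_c(\hat K_{ij}\hat\Gamma_{ijc})+\hat K_{ij}D_i\hat A_j.
\end{align}
For the last term we integrate by parts twice and use both constraints \eqref{con}. Up to the same errors,
\begin{align}
\int\hat K_{ij}D_i\hat A_j=-\int(3D_j\hat\kappa+\partial^I\Phi_j)\hat A_j=\int(3\hat\kappa\,\partial^I\Phi-\hat A_j\,\partial^I\Phi_j).
\end{align}
No derivative of order $n+1$ remains. The terms linear in $v$ have constant coefficients, so
\begin{align}
\partial_\tau\|v\|_n\le(C_0+C_n\|v\|_3)\|v\|_n,\label{high}
\end{align}
where $C_0$ does not depend on $n$.

We next show that the low derivatives decay. Since $\sigma_*>0$ and $\cos\theta\ne0$, equation \eqref{grad} expresses $Q$ as $E\,\partial v$ times a smooth function of $v$. We may thus replace $BQ$ by $-Q$ in \eqref{pde}, at the cost of a term of this form. Every term containing $D_i$ has this form too, and $E$ is part of $v$. Products are bounded in the norm $\|\cdot\|_3$, so
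\begin{align}
\partial_\tau v=Lv+mtJv+{\cal R},\qquad \|{\cal R}\|_3\le C\|v\|_3\|v\|_4.\label{lowsys}
\end{align}
Here $J$ generates rotations of $(p,\xi)$, and $L$ is a constant block-diagonal matrix. It equals $-1$ on $\zeta$ and $Q$, $1-h$ on $E$ and $\Gamma$, $1-3h$ on the traceless part of $K$, $1-\frac32h$ on $(p,\xi)$, and $1-\frac52h$ on $q$. All these numbers are negative.

The remaining block acts on $(\kappa,P_1,P_2,\Sigma,Y)$. It is the linearization of the ordinary differential equations obtained from \eqref{pde} by dropping the derivative terms. These equations imply
\begin{align}
\partial_\tau{\cal C}=(2-6\kappa){\cal C},\qquad {\cal C}=3\kappa^2-\tfrac12(P_1^2+P_2^2)-Y,
\end{align}
which gives the eigenvalue $2-6h$. On the surface ${\cal C}=0$, the ratios $(P_1/\kappa,P_2/\kappa,\Sigma/\kappa^2)$ obey \eqref{sys} with $dN=\kappa\,d\tau$, and $\partial_\tau\kappa=\kappa-\eps\kappa^2$. The other eigenvalues are therefore $-1$ and $h$ times the roots of \eqref{char}.

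All eigenvalues of $L$ thus have negative real parts. There is then a block-diagonal inner product, Euclidean on $(p,\xi)$, with $\langle v,Lv\rangle\le-2\lambda_0\langle v,v\rangle$ for some $\lambda_0>0$. In this inner product $J$ is antisymmetric, so it drops out of the energy estimate for \eqref{lowsys}.

Fix $n$ with $(n-4)\lambda_0>C_0+1$. As long as $\|v\|_4$ stays below a sufficiently small constant, equations \eqref{high} and \eqref{lowsys} give
\begin{align}
\|v\|_3\le C(t/t_0)^{-\lambda_0}\|v(t_0)\|_3,\qquad \|v\|_n\le(t/t_0)^{C_0+1}\|v(t_0)\|_n.
\end{align}
Interpolation then yields
\begin{align}
\|v\|_4\le C\|v\|_3^{(n-4)/(n-3)}\|v\|_n^{1/(n-3)}\le C(t/t_0)^{-\lambda_1}\|v(t_0)\|_n,\label{decay}
\end{align}
with $\lambda_1>0$ and $C$ independent of $t_0$. If $\|v(t_0)\|_n$ is small enough, this improves the assumed bound on $\|v\|_4$. By continuity, \eqref{decay} holds as long as the solution exists.

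Suppose that the solution exists on $[t_0,t_1)$ with $t_1$ finite. Equation \eqref{high} bounds every Sobolev norm on this interval. The frame stays invertible and $s$ stays positive, since both obey linear equations in $t$ with bounded coefficients. The solution therefore induces smooth data at $t_1$, and local existence extends it in Gaussian coordinates. Hence it exists for all $t\ge t_0$.

By \eqref{decay}, $k_{ij}$ is positive definite. Along a future-directed causal geodesic with affine parameter $\alpha$ and spatial velocity $V^i$, we have $d^2t/d\alpha^2=-k_{ij}V^iV^j\le0$. Thus $t$ stays finite at finite $\alpha$, and since the slices are compact the geodesic is future complete. The Gauss, Codazzi and Einstein equations express the frame components of $t^2R_{\mu\nu\rho\sigma}$ and $t^2T_{\mu\nu}$ through $v$ and $\partial v$, so these are bounded.

Finally, a homogeneous solution that converges to the attractor has $v\to0$, because $E\propto t/a$ and $h>1$. By continuous dependence, all sufficiently close data reach a slice on which $\|v\|_n$ is as small as required. This proves (iii).

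\section{Examples}\label{examples}

For $\beta^2=10$ and $\tan\theta=13/21$, condition \eqref{l0} holds and $\eps_*=1/2$. With $M=\mu/\sqrt{610}$, the super-theory is
\begin{align}
{\cal L}={\cal L}_0-\frac{(\nabla\chi)^2+(\nabla z)^2}{20z^2}+M(21\chi+13z),
\end{align}
and the attractor is the exact solution
\begin{align}
a=t^2,\qquad z=\frac{1}{5Mt^2},\qquad \chi=\frac{\Lambda}{21M}-\frac{3}{5Mt^2},\qquad U=\frac{10}{t^2}.
\end{align}
The vacuum energy of the sub-theory appears only in the final value of $\chi$. Fields released from rest with $U\ge120s$ satisfy \eqref{rest} and approach this solution. Statements (i)--(iii) all apply.

For $\beta^2=10$ and $\tan\theta=3/4$ we obtain $a\propto t$. For $\beta^2\ge12$, every $\eps_*\in(0,3)$ occurs for some $\theta$ with $\ell_0>0$, so the final expansion can also decelerate. For fixed $\beta^2>3$ and small $\theta$,
\begin{align}
\eps_*=\frac{9\beta^2\theta^2}{2(\beta^2-3)^2}+O(\theta^4),
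\end{align}
and the remaining energy has an equation of state $-1+2\eps_*/3$ close to that of a vacuum.

As in Ref.~\cite{BK}, one may ask for a minimal super-theory. We count extra fields, and show that one is not enough. Consider ${\cal L}={\cal L}_0+{\cal K}(\phi,-(\nabla\phi)^2)$ with ${\cal K}$ smooth and $\phi\in\R$. On homogeneous configurations let
\begin{align}
\Pi=\partial{\cal K}/\partial\dot\phi,\qquad \rho=\Pi\dot\phi-{\cal K},\qquad V(\phi)=-{\cal K}(\phi,0).
\end{align}
We assume that $\partial\Pi/\partial\dot\phi>0$ everywhere, which is the absence of a ghost, and that $\rho\to\infty$ as $|\dot\phi|\to\infty$, locally uniformly in $\phi$. Then $\Pi$ has the sign of $\dot\phi$, the energy $\rho$ is convex in $\Pi$ with $\partial\rho/\partial\Pi=\dot\phi$, and $\rho\ge V$. The equations are
\begin{align}
3H^2=\Lambda+\rho,\qquad \dot H=-\tfrac12\Pi\dot\phi,\qquad \dot\Pi+3H\Pi=\partial{\cal K}/\partial\phi.
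\end{align}
Suppose that a solution has $H>0$ and $H\to0$ as $t\to\infty$.

If $\phi$ is bounded, then so is $\dot\phi$, and the orbit has a nonempty invariant limit set. On it $H=0$, so $\dot\phi=0$, $dV/d\phi=0$ and $V=-\Lambda$. Thus $-\Lambda$ is a critical value of $V$. By Sard's theorem, these values have measure zero.

Now let $\phi$ be unbounded. The zeros of $\dot\phi$ are simple, since otherwise $\phi$ would be constant by uniqueness. Hence $\rho$ decreases strictly. At a turning point $\rho=V$, so the field can never return to it. Two consecutive turning points would confine $\phi$ between them. Therefore $\phi$ is eventually monotone and tends to $+\infty$ or $-\infty$.

Suppose that two solutions, with $\Lambda_1<\Lambda_2$, both have $\phi\to+\infty$. We compare them at equal $\phi$, using $dH/d\phi=-\Pi/2$. For large $\phi$, the constraint gives $\rho_1-\rho_2\ge d$, where $d=(\Lambda_2-\Lambda_1)/2$. Convexity gives $\rho_1-\rho_2\le\dot\phi_1(\Pi_1-\Pi_2)$. In terms of the time of the first solution,
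\begin{align}
\frac{d}{dt}(H_1-H_2)=-\tfrac12\dot\phi_1(\Pi_1-\Pi_2)\le-\tfrac12d,
\end{align}
which contradicts $H_1-H_2\to0$. The case $\phi\to-\infty$ is the same.

Apart from the critical values of $-V$, at most two values of $\Lambda$ can therefore be relaxed. This proves (iv). Within this class, the two extra fields in \eqref{model} are the smallest possible number.

\section{Discussion and conclusion}

The embedding \eqref{model} belongs to the class of minimally coupled first-derivative theories proposed in Ref.~\cite{BK}. In that work the vacuum conditions include ${\cal L}=0$ on the solution, and an additive constant from loops violates this condition. Here such a constant only moves the point at which the fields approach the boundary of the half-plane. The other local corrections either renormalize $(\beta,\theta)$, which may vary over an open set, or become negligible as $t^{-2}$. No equality among the couplings has to be maintained, and the limit of the vacuum energy is exactly zero without any small parameter.

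The quantum statement has a definite scope. It concerns the local effective action at any finite order, and it establishes a local attractor. The explicit basin \eqref{basin} is proved for the theory \eqref{model}. We have not treated the nonlocal terms produced by massless particles, or nonperturbative effects that break the symmetry \eqref{sym}. Since $\phi$ grows as $(2/\beta)\ln t$, an ultraviolet completion would also have to allow a long range for this field.

We have not obtained a realistic cosmological history. The vacuum energy is relaxed from above, and our results do not cover a later phase transition that lowers it by more than its current value. For $\eps_*<3/2$, dust and radiation dilute faster than the energy of the extra fields, so the final universe is empty, as in Refs.~\cite{Abbott,MR}. In this respect the models of Refs.~\cite{HW,AL,KT}, which admit a matter era, go further, using a Brans-Dicke field or Horndeski terms. A hot universe after relaxation would need an additional sector, such as those considered in Refs.~\cite{Alberte,GKR}. Whether such a sector can be added without losing the attractor is the main question that we leave open.

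\end{document}
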